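\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Aharonov-Bohm scattering of neutrons on a current-carrying wire without the adiabatic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations predict that the Berry phase of the neutron spin produces a nodal line behind a straight current-carrying wire. Here, we determine how dark this line is, keeping both the spin and the spatial motion fully quantum mechanical. For a wide beam, the density far behind the wire is a flat background $\sech^2\pi\eta$ plus $\tanh^2\pi\eta$ times the ideal Aharonov-Bohm pattern, where $\eta$ is proportional to the current divided by the neutron velocity. This holds at every current and velocity, whatever the radius and material of the wire. For narrow symmetric beams on an impenetrable wire, we prove that the forward flux is $O(\eta^{-2})$ uniformly in the wire radius, and exponentially small when the neutron energy lies below the Zeeman barrier. The results rest on an explicit scattering wave function for an infinitely thin wire.
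\end{abstract}
\maketitle

\section{Introduction}
A charged particle that passes a line carrying half a quantum of magnetic flux interferes destructively with itself in the forward direction. This dark line appears in the scattering solution of Aharonov and Bohm (AB) \cite{aharonov59}, and it is present at all energies.

A slowly moving system with a fast internal degree of freedom can mimic such a flux through its Berry phase \cite{mead80,berry84}. Nodal lines of this origin are familiar from molecular wave packets near conical intersections \cite{schon94}, and their fate beyond the adiabatic limit has been studied in model systems. Zygelman \cite{zygelman16} found phase dislocation lines in a solvable collision model. Daggett \emph{et al.} \cite{daggett26} recently showed that a mirror symmetry enforces a node in one adiabatic channel of the full dynamics. Symmetry does not say how much density the other channel deposits on that node.

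Sj\"oqvist \emph{et al.} \cite{sjoqvist15} proposed to observe the effect with neutrons and a current-carrying wire. They found the nodal line by simulating narrow wave packets at three velocities of a few cm/s, described it as nondispersive within the adiabatic regime, and argued that it should survive for wide beams. A later interferometric proposal \cite{sjoqvist17} gave an order-of-magnitude adiabatic condition for classical neutron orbits. In a separate line of work, Pron'ko and Stroganov \cite{pronko77} discovered a hidden symmetry of the infinitely thin wire, whose bound states are well understood \cite{blumel91,voronin91}. Its momentum space Green's function was constructed in Ref.~\cite{rodrigues95}, where it was noted that the scattering problem is hard to solve in coordinate space. A finite wire radius breaks the hidden symmetry.

Here, we find the thin-wire scattering state in coordinate space and use it to treat wires of finite radius. Our main result is an exact, wire-independent law for the whole forward interference pattern of a wide beam. It gives the depth and width of the nodal line at any current and velocity. We also prove bounds on the forward flux in the narrow-beam geometry of Ref.~\cite{sjoqvist15}. All results are analytical.

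\section{Physical setup}
Consider a wire of radius $R$ along the $z$ axis with an axially symmetric current $I_w$. At distance $d\geq R$ the field is ${\bf B}=\mu_0I_w{\bf e}_\theta/(2\pi d)$. The Zeeman energy is $|\mu|\boldsymbol{\sigma}\cdot{\bf B}$, with $|\mu|=9.66\cdot10^{-27}$ J/T. Neutrons of mass $m_n$ arrive along the $x$ axis with velocity $v$ in the $xy$ plane. We measure lengths in units of $1/k$, where $k=m_nv/\hbar$, so that the wire has radius $a=kR$. The operators $(\tau_1,\tau_2,\tau_3)=(\sigma_y,-\sigma_x,\sigma_z)$ obey the Pauli algebra, and we represent them by the standard Pauli matrices. Outside the wire, the Schr\"odinger equation is
\be
(\nabla^2+1)\psi=\frac{2\eta}{r}(\tau_1\cos\theta+\tau_2\sin\theta)\psi,
\qquad
\eta=\frac{|\mu|\mu_0I_w}{2\pi\hbar v}\approx18.3\,\frac{I_w/{\rm A}}{v/({\rm m/s})}.
\label{eq:se}
\ee
The parameter $\kappa$ of Ref.~\cite{sjoqvist15} equals $2\eta a$. References \cite{sjoqvist15,sjoqvist17} include an extra factor $\frac12$ in the Zeeman energy, which halves $\eta$ at a given current. Our numbers use the full moment.

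We expand in eigenstates of total angular momentum $j=\ell+\frac12$, with integer $\ell$:
\be
\psi=\frac{1}{\sqrt{2\pi r}}\sum_je^{i(j-\tau_3/2)\theta}U_j(r),\qquad
U_j''+(1-W_j)U_j=0,\qquad
W_j=\frac{j^2-j\tau_3}{r^2}+\frac{2\eta\tau_1}{r}.
\label{eq:radial}
\ee
Let $e_\pm=(1,\pm1)^T/\sqrt2$. The local spin eigenstates are $e^{-i\theta\tau_3/2}e_\epsilon$, where $\epsilon=\pm$ labels the repulsive and the attractive channel. We write $\nu=\epsilon\eta$.

The $r^{-2}$ term in $W_j$ is integrable at infinity. Variation of constants about the Coulomb functions therefore shows that the radial solutions correspond one-to-one to pairs of constant spinors $(A,B)$, through
\be
U=e^{-i\Theta}A+e^{i\Theta}B+o(1),\qquad
U'=-ie^{-i\Theta}A+ie^{i\Theta}B+o(1),\qquad
\Theta=r-\frac\pi4-\eta\tau_1\ln2r .
\label{eq:asym}
\ee
The conserved flux is ${\rm Im}\,U^\dagger U'=|B|^2-|A|^2$. We call $U$ outgoing if $A=0$.

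The free wave $e^{ix}e_{-\epsilon}$ has $A_j=(-1)^\ell e_\epsilon$ and $B_j=e_{-\epsilon}$. It changes channel because the field direction reverses between $\theta=\pi$ and $\theta=0$. A \emph{wide beam} of unit density in channel $\epsilon$ is any solution of Eq.~(\ref{eq:se}) outside the wire with the same incoming amplitudes,
\be
A_j=(-1)^\ell e_\epsilon .
\label{eq:incoming}
\ee
As in Ref.~\cite{sjoqvist15}, an unpolarized beam is the equal mixture of the two channels.

The adiabatic approximation of Ref.~\cite{sjoqvist15} replaces $j^2-j\tau_3$ by $j^2-\frac14$. For a thin wire, each channel is then a Coulomb problem with half a flux quantum, which was solved by Lin \cite{lin99}. Its outgoing amplitudes are $B_j=S_j^{\rm ad}e_\epsilon$ and its wave function is $e^{ix}\Lambda_\nu(Y)$ up to a gauge factor, where
\be
S_j^{\rm ad}=-i\frac{\Gamma(j+\frac12+i\nu)}{\Gamma(j+\frac12-i\nu)},\qquad
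\Lambda_\nu(Y)=\frac{2}{\sqrt\pi}e^{i\pi/4-\pi\nu/2}\,\Gamma(1+i\nu)\,Y M\!\left(\tfrac12-i\nu,\tfrac32,iY^2\right).
\label{eq:ad}
\ee
Here, $M$ is Kummer's function and $Y=\sqrt{2r}\sin(\theta/2)$ with $|\theta|\leq\pi$, so that $Y^2=r-x$. The zero of $\Lambda_\nu$ at $Y=0$ is the ideal nodal line.

\section{Results}
We begin with an infinitely thin wire. Throughout, $H_n$ denotes the Hankel function of the first kind, $h_n(u)=e^{-iu}H_n(u)$, and $t=1-s$.

\medskip\noindent
{\bf Result 1 (thin wire).} \emph{The unique wide beam that solves Eq.~(\ref{eq:se}) for all $r>0$ and is bounded at the origin is}
\be
\psi_\epsilon=N\int_0^1\left(\frac ts\right)^{i\nu}re^{itx}\left[H_1(sr)+ie^{-i\theta\tau_3}H_0(sr)\right]ds\;e_{-\epsilon},
\qquad
N=\frac{i\sqrt\pi\,e^{-\pi\nu/2}\,\Gamma(\frac12-i\nu)}{2\,\Gamma(1-i\nu)\Gamma(-i\nu)} .
\label{eq:psi}
\ee
\emph{Its outgoing amplitudes are}
\be
B_j=\lambda S_j^{\rm ad}\,e_\epsilon+\sech(\pi\eta)\,e_{-\epsilon},\qquad
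\lambda=\frac{\Gamma(\frac12-i\nu)^2}{\Gamma(1-i\nu)\Gamma(-i\nu)},\qquad|\lambda|=\tanh\pi\eta .
\label{eq:S}
\ee

The integral converges for $0<{\rm Im}\,\nu<\frac12$ and is continued analytically to real $\nu\neq0$. Explicitly, one splits off the pole $-2ie^{ix}/(\pi s)$ of $re^{itx}H_1(sr)$ and uses
\be
\int_0^1\left(\frac ts\right)^{i\nu}\frac{ds}{s}=\frac{i\pi}{\sinh\pi\nu}.
\label{eq:pole}
\ee
The remainder converges absolutely. Integrals with the same endpoint pole are understood in this way below.

To verify Eq.~(\ref{eq:psi}), put $Z=x-iy\tau_3=re^{-i\theta\tau_3}$ and
\be
\Phi=e^{itx}\left(rH_1+iZH_0\right),\qquad G=e^{itx}\left(H_0-i\frac ZrH_1\right),
\ee
with argument $sr$ in the Hankel functions. Bessel's equation gives $(\nabla^2+s^2)(rH_1)=2sH_0$ and $(\nabla^2+s^2)(ZH_0)=-2s(Z/r)H_1$. Since $1-t^2-s^2=2ts$, we obtain
\be
(\nabla^2+1)\Phi=2e^{itx}\left\{\left[s-t+its(x+Z)\right]H_0+\left[ts\left(r+\frac{xZ}{r}\right)-is\frac Zr\right]H_1\right\}=2\frac{d}{dt}(tsG).
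\label{eq:id1}
\ee
The spin matrix in Eq.~(\ref{eq:se}) is $(Z/r)\tau_1$. From $\tau_1Z=Z^\dagger\tau_1$ and $\tau_1e_{-\epsilon}=-\epsilon e_{-\epsilon}$, we find
\be
\frac{2\eta}{r}\frac Zr\tau_1\Phi\,e_{-\epsilon}=-2i\nu G\,e_{-\epsilon}.
\label{eq:id2}
\ee
The weight $w=(t/s)^{i\nu}$ satisfies $ts\,dw/dt=i\nu w$. The two sides of Eq.~(\ref{eq:se}) thus differ by the boundary term $2N[wtsG]_{t=0}^{t=1}e_{-\epsilon}$. This vanishes for $0<{\rm Im}\,\nu<\frac12$, and the equation follows for real $\nu$ by continuation.

As $r\to0$, only the pole survives and $\psi_\epsilon\to2Ne_{-\epsilon}/\sinh\pi\nu$. A bounded solution carries no flux through the origin. The difference of two bounded wide beams therefore has $A_j=B_j=0$, which proves uniqueness.

It remains to find $A_j$ and $B_j$. Let $\ell\geq0$. Inserting $e^{itx}=\sum_ni^nJ_n(tr)e^{in\theta}$ and setting $u=sr$ gives
\be
e_{\pm\epsilon}^TU_j=\sqrt{\frac{\pi r}{2}}\,i^\ell N\int_0^rP_\mp(r-u)Q_\mp(u)\,du,
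\ee
where $P_\pm(u)=u^{i\nu}[J_\ell(u)\pm iJ_{\ell+1}(u)]$ and $Q_\pm(u)=u^{-i\nu}[H_1(u)\pm iH_0(u)]$. For large $u$, up to terms that are $O(u^{-3/2})$ together with their derivatives,
\be
P_\pm\simeq\sqrt{\tfrac2\pi}\,u^{i\nu-1/2}e^{\pm i(u-\ell\pi/2-\pi/4)},\qquad
Q_-\simeq-2i\sqrt{\tfrac2\pi}\,u^{-i\nu-1/2}e^{i(u-\pi/4)},\qquad Q_+\simeq0 .
\ee
Split the integral at $r/2$, and in each half use these forms for the factor whose argument exceeds $r/2$. The error in $U_j$ is $O(r^{-1/2})$. With $u$ now the smaller argument, there remain factors $(1-u/r)^{\pm i\nu-1/2}$. These tend to one locally, with their derivatives tending to zero, and have uniformly bounded variation. Abel's test then gives
\begin{align}
e_{-\epsilon}^TU_j&=N\mathcal I_+\,r^{i\nu}e^{i(r-\pi/4)}+o(1),\nonumber\\
e_\epsilon^TU_j&=(-1)^\ell N\mathcal I_-\,r^{i\nu}e^{-i(r-\pi/4)}-2i^{\ell+1}N\mathcal K\,r^{-i\nu}e^{i(r-\pi/4)}+o(1).
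\label{eq:far}
\end{align}
Here, $\mathcal I_\pm=\int_0^\infty e^{\mp iu}Q_\pm\,du$ and $\mathcal K=\int_0^\infty e^{-iu}P_-\,du$, all of which converge at infinity.

We evaluate them with the standard Mellin transforms, valid for $0<{\rm Re}\,z<\frac12$ \cite{gr},
\begin{align}
\int_0^\infty u^{z-1}e^{-u}K_0(u)\,du&=\cos(\pi z)\int_0^\infty u^{z-1}e^{u}K_0(u)\,du=\frac{\sqrt\pi\,\Gamma(z)^2}{2^z\,\Gamma(z+\frac12)},\label{eq:m1}\\
\int_0^\infty u^{z-1}e^{-iu}J_\ell(u)\,du&=e^{-i\pi(z+\ell)/2}\,\frac{\Gamma(\ell+z)\Gamma(\frac12-z)}{2^z\sqrt\pi\,\Gamma(\ell+1-z)}.\label{eq:m2}
\end{align}
Because $e^{\mp iu}(H_1\pm iH_0)=-(e^{\mp iu}H_0)'$, we have $\mathcal I_\pm=z\int_0^\infty u^{z-1}e^{\mp iu}H_0\,du$ with $z=-i\nu$. We rotate the contour, use $H_0(iu)=2K_0(u)/(i\pi)$, and apply Eq.~(\ref{eq:m1}). For $\mathcal K$, we combine Eq.~(\ref{eq:m2}) at $\ell$ and $\ell+1$. The combined integral converges for ${\rm Re}\,z<\frac32$, so we may continue to $z=1+i\nu$. The results are
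\be
N\mathcal I_-=2^{i\nu},\qquad N\mathcal I_+=2^{i\nu}\sech\pi\eta,\qquad
\mathcal K=(-i)^{\ell+1}\,\frac{e^{\pi\nu/2}\,\Gamma(\frac12-i\nu)\Gamma(\ell+1+i\nu)}{2^{i\nu}\sqrt\pi\,\Gamma(\ell+1-i\nu)} .
\label{eq:values}
\ee
Substitution in Eq.~(\ref{eq:far}) yields Eqs.~(\ref{eq:incoming}) and (\ref{eq:S}) for $j>0$. The mirror symmetry $\psi_\epsilon(x,-y)=-\epsilon\tau_1\psi_\epsilon(x,y)$ implies
\be
U_{-j}=-\epsilon\tau_1U_j .
\label{eq:mirror}
\ee
Since $S^{\rm ad}_{-j}=-S^{\rm ad}_j$, this covers $j<0$ and completes the proof.

A thin wire thus acts as a beam splitter between ideal AB scattering and free passage, with the same ratio in every partial wave. As a check, a spin carried along the line $x=|y|\sinh u$ has the rotating-frame Hamiltonian $\eta\tau_1\pm\frac12\tau_3\sech u$. This is the Rosen-Zener model \cite{rosen32}, whose transition probability is also $\sech^2\pi\eta$. The simple form of Eq.~(\ref{eq:S}) is natural in view of the hidden symmetry \cite{pronko77}, and we make no priority claim for that equation alone. For a real wire we need the full wave function in Eq.~(\ref{eq:psi}).

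\medskip\noindent
{\bf Result 2 (any wire, wide beam).} \emph{Let $\Psi$ be a wide beam in channel $\epsilon$. The wire may have any radius and may reflect, transmit, absorb, or depolarize neutrons. As $r\to\infty$ with $Y$ bounded,}
\be
|\Psi|^2=\sech^2\pi\eta+\tanh^2\pi\eta\;\frac{8\nu\,Y^2}{e^{2\pi\nu}-1}\left|M\!\left(\tfrac12-i\nu,\tfrac32,iY^2\right)\right|^2+O(r^{-1/2}).
\label{eq:main}
\ee
\emph{The properties of the wire enter only the error term. In particular, the density on the forward axis tends to $\sech^2\pi\eta$ for both channels, and hence for unpolarized neutrons.}

\medskip
We first prove this for $\psi_\epsilon$. With $g(s)=t^{i\nu}e^{isY^2}$ and $D=h_1+ih_0$, Eq.~(\ref{eq:psi}) reads
\be
\psi_\epsilon=Ne^{ix}\,r\int_0^1s^{-i\nu}g(s)\left[D(sr)\,e_{-\epsilon}+Y\sqrt{\frac2r}\,h_0(sr)\,e^{-i\theta\tau_3/2}e_\epsilon\right]ds .
\ee
For all $u>0$ we have $|D(u)|\leq Cu^{-3/2}$. Also, $|g(s)-1|\leq C(1+Y^2)s$. In the first term we can therefore replace $g$ by one and extend the integral to infinity, with error $O(r^{-1/2})$. This leaves $Nr^{i\nu}\mathcal I_+$.

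In the second term, $h_0(u)$ differs from $\sqrt{2/(\pi u)}\,e^{-i\pi/4}$ by a function integrable on $(0,\infty)$. Making this replacement again costs $O(r^{-1/2})$, and what remains is Euler's integral for $M(\frac12-i\nu,\frac32,iY^2)$. Since $\theta=O(r^{-1/2})$, we arrive at
\be
\psi_\epsilon=e^{ix}\left[(2r)^{i\nu}\sech(\pi\eta)\,e_{-\epsilon}+\lambda\Lambda_\nu(Y)\,e_\epsilon\right]+O(r^{-1/2}).
\ee
The two spinors are orthogonal, which gives Eq.~(\ref{eq:main}) for the thin wire.

For any other wire, all partial waves of $\Psi-\psi_\epsilon$ are outgoing. We must show that their sum is $O(r^{-1/2})$ even in the forward direction, which requires control of the dependence on $j$. We use a weighted radial energy, in the spirit of Kato \cite{kato59}. Let
\be
E(r)=|U'|^2+U^\dagger(1-W_j)U,
\ee
so that $E'=-U^\dagger W_j'U$ and $E(\infty)=2|A|^2+2|B|^2$. For $b\geq b_0=(8\eta+2)/3$ and $r\geq1$,
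\begin{align}
(r+b)^2\frac{d}{dr}\left(\frac{rE}{r+b}\right)&=b|U'|^2+U^\dagger\left[b+2\eta\tau_1+\frac{2r+b}{r^2}(j^2-j\tau_3)\right]U\nonumber\\
&\geq b|U'|^2+\tfrac34(b-b_0)|U|^2,
\label{eq:mono}
\end{align}
where we used $j^2-j\tau_3\geq-\frac14$.

Fix a radius $r_0\geq1$ outside the wire and take $b=b_0$. Let $U$ be outgoing, $n=1+|j|$, and $u_0=|U(r_0)|$. In this paragraph, constants depend only on $\eta$ and $r_0$. By Eq.~(\ref{eq:mono}), $E(r)\leq C|B|^2$ for $r\geq r_0$, so that $|U'(r_0)|^2\leq C(|B|^2+n^2u_0^2)$. Flux conservation gives $|B|^2\leq u_0|U'(r_0)|$. Together, these imply $|B|\leq Cnu_0$. Beyond a radius $r_j=Cn$ we have $\|W_j\|\leq\frac12$, and thus $|U|^2\leq2E\leq C|B|^2$. For smaller $r$, integration of Eq.~(\ref{eq:mono}) gives
\be
\int_{r_0}^{r_j}|U'|^2dr\leq Cn^2\left(|B|^2+n^2u_0^2\right)\leq Cn^4u_0^2 .
\ee
The Schwarz inequality now yields
\be
\sup_{r\geq r_0}|U(r)|\leq C(1+|j|)^{5/2}\,|U(r_0)| .
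\label{eq:out}
\ee
The function $\Psi-\psi_\epsilon$ is smooth on the circle $r=r_0$, so its Fourier coefficients decay faster than any power of $j$. Summing Eq.~(\ref{eq:out}) gives $|\Psi-\psi_\epsilon|=O(r^{-1/2})$ uniformly in $\theta$, which proves Result 2.

We next turn to the geometry of Ref.~\cite{sjoqvist15}, in which a narrow beam hits an impenetrable wire. We assume $a\geq1$. Equation (\ref{eq:out}) with $r_0=a$ shows that the map $B\mapsto U(a)$ on outgoing waves is injective, and hence invertible. There is thus a unique radial solution $V_{j,\epsilon}$ with $V_{j,\epsilon}(a)=0$ and the incoming amplitude in Eq.~(\ref{eq:incoming}). It has $|B_j|=1$ by flux conservation, and it obeys Eq.~(\ref{eq:mirror}) by uniqueness.

Since $W_j$ is real and symmetric, any two radial solutions have the constant Wronskian
\be
U^TV'-U'^TV=2i\left(A_U^TB_V-B_U^TA_V\right).
\label{eq:wronski}
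\ee
Applied to $V_{j,+}$ and $V_{j,-}$, this shows that the channel-changing amplitude $F_j=e_{-\epsilon}^TB_j$ is the same for both $\epsilon$.

A beam centered on the wire is a superposition of the $V_{j,\epsilon}$ with summable weights $c_j=c_{-j}$. Its far-field amplitude at $\theta=0$ is $\sum_jc_jB_j$. By Eq.~(\ref{eq:mirror}), the component of $B_j$ along $e_\epsilon$ is odd in $j$ and cancels. This is the symmetry mechanism of Ref.~\cite{daggett26}. The forward flux, relative to that without wire and field, is therefore
\be
\mathcal R=\Big|\sum_jc_jF_j\Big|^2\Big/\Big|\sum_jc_j\Big|^2 .
\ee

\medskip\noindent
{\bf Result 3 (impenetrable wire, any beam width).} \emph{Let $a\geq1$, and let $q=a/(2\eta)$ be the ratio of the kinetic energy to the Zeeman barrier at the wire surface. If $q<1$, then for every $j$}
\be
|F_j-\sech\pi\eta|\leq\delta\equiv50\,\eta^{3/2}q^{-1/4}e^{-\gamma},\qquad
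\gamma=2\eta\left[\arccos\sqrt q-\sqrt{q(1-q)}\right].
\label{eq:gamow}
\ee
\emph{For arbitrary $q$, there is a constant $C_0$, independent of $j$, $a$, and $\eta$, such that}
\be
|F_j|\leq C_0/\eta .
\label{eq:uniform}
\ee
\emph{If $c_j\geq0$, as for a Gaussian beam of any width, it follows that $\mathcal R\leq C_0^2/\eta^2$, and that $|\sqrt{\mathcal R}-\sech\pi\eta|\leq\delta$ when $q<1$.}

\medskip
For complex weights, the last two bounds hold with $C_0$ and $\delta$ multiplied by $\sum_j|c_j|/|\sum_jc_j|$.

The idea behind Eq.~(\ref{eq:gamow}) is that the repulsive channel reaches the surface only by tunneling. Apply Eq.~(\ref{eq:wronski}) at $r=a$ to the partial wave $U_j$ of $\psi_+$ and to $V=V_{j,-}$. This gives $2|F_j-\sech\pi\eta|=|U_j(a)^TV'(a)|$. Equation (\ref{eq:mono}) gives $|V'(a)|^2=E(a)\leq4(1+b_0/a)$. Hence,
\be
|F_j-\sech\pi\eta|\leq\sqrt{2\pi(a+b_0)}\;\max_\theta|\psi_+(a,\theta)| .
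\label{eq:surface}
\ee
To bound the right-hand side, let $\tilde h_1(u)=h_1(u)+2i/(\pi u)$ and $\xi=a-x\leq2a$. On the surface, Eqs.~(\ref{eq:psi}) and (\ref{eq:pole}) give
\be
\psi_+=Ne^{ix}\left\{\frac{2}{\sinh\pi\eta}+\int_0^1\left(\frac ts\right)^{i\eta}\left[\frac{2}{i\pi}\frac{e^{is\xi}-1}{s}+ae^{is\xi}\left(\tilde h_1(sa)+ie^{-i\theta\tau_3}h_0(sa)\right)\right]ds\right\}e_- .
\label{eq:split}
\ee
Here, $|N|^2=e^{-\pi\eta}\sinh^2\pi\eta/(4\cosh\pi\eta)\leq\frac18$, and the first term contributes at most $\sqrt2e^{-\pi\eta}\leq\sqrt2e^{-\gamma}$.

We move the path into the lower half of the $s$ plane, onto the circular arc $\arg(t/s)=\alpha$ with $\cos(\alpha/2)=\sqrt q$. Its length is $L=\alpha/\sin\alpha\leq\pi/(2\sqrt q)$. Along it, $|s|=\sin(\arg t)/\sin\alpha\geq(\arg t)/\alpha$, which implies $\int|s|^{-1/2}|ds|\leq2L$. Moreover, $|{\rm Im}\,s|\leq\frac12\tan(\alpha/2)$ and $\eta\alpha-a\tan(\alpha/2)=\gamma$. Therefore,
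\be
\left|(t/s)^{i\eta}e^{is\xi}\right|\leq e^{-\gamma},\qquad
\left|(t/s)^{i\eta}(e^{is\xi}-1)/s\right|\leq2ae^{-\gamma}.
\ee

For $\arg z=-\beta$ with $0\leq\beta\leq\alpha$, we use Hankel's integral \cite{watson},
\be
h_n(z)=\sqrt{\frac{2}{\pi z}}\,\frac{e^{-i(n\pi/2+\pi/4)}}{\Gamma(n+\frac12)}\int_0^{\infty e^{-i\beta/2}}e^{-u}u^{n-1/2}(1+\zeta)^{n-1/2}du,\qquad\zeta=\frac{iu}{2z}.
\ee
On this ray $\arg\zeta=(\pi+\beta)/2$, so $|1+\zeta|\geq\cos(\beta/2)\geq\sqrt q$. Passing from $h_1$ to $\tilde h_1$ replaces $\sqrt{1+\zeta}$ by $\sqrt{1+\zeta}-\sqrt\zeta$, whose modulus is at most one. Thus,
\be
|h_0(z)|\leq q^{-1/2}\sqrt{\frac{2}{\pi|z|}},\qquad|\tilde h_1(z)|\leq q^{-3/4}\sqrt{\frac{2}{\pi|z|}} .
\ee
Collecting the estimates in Eq.~(\ref{eq:split}), and using $a\geq1$ and $q<1$, we find
\be
|\psi_+|\leq e^{-\gamma}\left\{\sqrt2+\frac{L}{\sqrt8}\left[\frac{4a}{\pi}+2\sqrt{\frac{2a}{\pi}}\left(q^{-3/4}+q^{-1/2}\right)\right]\right\}\leq4aq^{-5/4}e^{-\gamma}.
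\ee
Since $1\leq a<2\eta$, we have $a+b_0\leq6\eta$. Equation (\ref{eq:surface}) now gives Eq.~(\ref{eq:gamow}), because $a=2\eta q$ and $8\sqrt{12\pi}<50$.

Equation (\ref{eq:uniform}) is trivial for $\eta<1$, since $|F_j|\leq1$. For $a<\eta$ it follows from Eq.~(\ref{eq:gamow}), since then $\gamma\geq(\frac\pi2-1)\eta$ and $q^{-1}\leq2\eta$. We may thus assume $a\geq\eta\geq1$.

The matrix $\Pi=(2\eta r\tau_1-j\tau_3)/\sqrt{4\eta^2r^2+j^2}$ commutes with $W_j$, tends to $\tau_1$, and satisfies $\|\Pi'\|\leq|j|/(2\eta r^2)$. Write $V_\pm=V_{j,\pm}$. The quantity $V_+^T\Pi V_-'-V_+'^T\Pi V_-$ vanishes at $r=a$ and tends to $4i(-1)^\ell F_j$. Only $\Pi'$ contributes to its derivative, so
\be
4|F_j|\leq\frac{|j|}{2\eta}\int_a^\infty\left(|V_+||V_-'|+|V_+'||V_-|\right)\frac{dr}{r^2}.
\label{eq:Fint}
\ee
For $V=V_\pm$, let $X=\int_a^\infty|V|^2r^{-2}dr$. Multiply the radial equation by $V^\dagger/r^2$, integrate by parts, and use $j^2-j\tau_3\geq(j^2-1)/2$. This gives
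\be
\int_a^\infty\left(|V'|^2+\frac{j^2}{2r^2}|V|^2\right)\frac{dr}{r^2}\leq\int_a^\infty\left(1+\frac{2\eta}{r}+\frac{7}{2r^2}\right)|V|^2\frac{dr}{r^2}\leq7X .
\label{eq:virial}
\ee
The region $r<|j|/6$ therefore contributes less than half of $X$. The rest comes from $r\geq r_1=\max(\eta,|j|/6)$. Choose $b=7r_1$, so that $b\geq2b_0$, and $r+b\leq8r$ for $r\geq r_1$. Since $E(a)\geq0$ and $E(\infty)=4$, Eq.~(\ref{eq:mono}) gives $\int_a^\infty b|V|^2(r+b)^{-2}dr\leq32/3$. Hence $X\leq4096/(3b)$, and $|j|X$ is bounded by an absolute constant because $b\geq|j|$. Equations (\ref{eq:Fint}) and (\ref{eq:virial}) and the Schwarz inequality complete the proof of Result 3.

We finally put in numbers. For $I_w=10$ mA, $R=10^{-5}$ m, and $v=0.02$ m/s, the values used in Ref.~\cite{sjoqvist15}, we have $\eta\approx9.16$, $a\approx3.18$, $q\approx0.173$, and $\gamma\approx13.98$. Equation (\ref{eq:gamow}) then guarantees $\mathcal R<4\cdot10^{-6}$ for a Gaussian beam of any width. Our prefactors are not optimized, and they are too large to give a useful number at the halved coupling simulated in that work.

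Result 2 shows that the condition $\kappa\gg1$ of Ref.~\cite{sjoqvist15} is neither sufficient nor necessary for a dark line. At $v=1$ m/s, the same wire has the same $\kappa$ and, if made of copper, is still impenetrable. Yet $\eta\approx0.183$, and the forward density of a wide beam tends to $73\%$ of the incident density. Conversely, $a=\eta=1$ gives $\kappa=2$ and a forward density below $1\%$.

The exact condition for a limiting forward density below a fraction $p$ is $\cosh\pi\eta>p^{-1/2}$. This sharpens the semiclassical estimate of Ref.~\cite{sjoqvist17}, which in our notation is $4\eta\gg1$. For $p=1\%$ it requires $\eta>0.953$, which allows velocities up to $19$ m/s per ampere of current. Near the axis, Eq.~(\ref{eq:main}) gives the limiting unpolarized profile
\be
\rho=\sech^2\pi\eta+4\eta\tanh(\pi\eta)\,Y^2+O(Y^4).
\ee
For $\eta\gtrsim1$, the dark line on a screen at distance $d$ thus has a half-width of order $\sqrt{d/(2\eta k)}$.

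\section{Conclusions}
We have determined the AB interference pattern of neutrons behind a current-carrying wire without assuming adiabatic spin motion. For a wide beam, the limiting pattern depends on the current and velocity only through $\eta$ and the scaled coordinate $Y$, and not on the radius or material of the wire. The position of the dark line is independent of velocity. Its depth is not: the residual density is exactly $\sech^2\pi\eta$. For narrow beams on an impenetrable wire with $kR\geq1$, large $\eta$ alone guarantees a dark forward direction, and below the Zeeman barrier the correction to the thin-wire value is suppressed by a tunneling factor.

The finite-wire results apply far from an infinitely long wire, in the absence of stray fields. The near field of a thick wire, and the sharp decay rate of the narrow-beam forward flux for $q\geq1$, remain open.

\end{document}
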